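# Gittins Scheduling in the Generalized Switch

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized switch is a multiclass queue in which only certain combinations of jobs can be served together. It includes multiserver-job systems with arbitrary server needs, multiresource systems, and servers with compatibility constraints. A basic question is how to minimize its mean response time in heavy traffic.

The best existing answer, due to Xie, Scully, Righter, and Grosof, needs three assumptions beyond complete resource pooling. Job sizes must be known, they must be bounded, and after rescaling they must have the same distribution in every class.

We remove all three assumptions and also allow class weights. At load $1-\varepsilon$, our policy has mean holding cost within an additive $O(\log(1/\varepsilon))$ of a resource-pooled lower bound. Sizes may be known, unknown, or partially known, and need only have finite mean. The policy is heavy-traffic optimal whenever sizes have finite variance, and within a constant factor of optimal otherwise. We also show that a logarithmic gap to the pooled bound is in general unavoidable.

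## I. Introduction

Minimizing mean holding cost on one server is well understood. Shortest Remaining Processing Time (SRPT) minimizes mean response time when sizes are known [4]. The Gittins policy [5] is optimal in the M/G/1 whatever the scheduler knows about sizes, as Scully and Harchol-Balter prove in [1].

Many systems are not single servers. A datacenter job may need several cores at once [6], or may run only on certain machines. The *generalized switch* [3] captures such constraints by listing the combinations of jobs that can run together. Its scheduler has two competing goals. It should favor jobs likely to finish soon, but it must also keep a mix of jobs that can fill the system.

Xie et al. [2] observe that optimizing mean response time in this model was open with both known and unknown sizes. They settle the heavy-traffic problem for known, bounded sizes whose rescaled distribution does not depend on the class. Table I compares their result with others.

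**Table I. Heavy-traffic optimality among policies that use size information**

| System | Size information | Size distributions | Source |
|---|---|---|---|
| M/G/$k$ | any | moment condition | [13]–[16] |
| Multiserver jobs whose needs divide $k$ | any | moment condition | [17] |
| Generalized switch | known | bounded, equal across classes after rescaling | [2] |
| Generalized switch | any | finite variance | this paper |

We solve the problem under complete resource pooling for general size distributions and general size information. Our starting point is the central idea of [1], which builds on [14]. Mean holding cost is an integral over $r$ of mean *$r$-work*, the work of Gittins rank below $r$. It is therefore enough to keep $r$-work nearly minimal for all $r$ at once.

In a switch, this seems to require a good class mix at every rank. We show that one small stock of jobs suffices for all ranks, provided it consists of jobs in the early, low-rank part of their service. The rest of the switch then acts as a single server, on which we run Gittins. Our contributions are as follows:

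- We review earlier results and their restrictions (Section II).
- We define the model (Section III) and a new policy, *Ballast-Gittins* (Section IV).
- We state (Section V) and prove (Sections VI–VIII) a logarithmic bound on its suboptimality.
- We deduce heavy-traffic optimality and show that the logarithm is necessary (Section IX).

## II. History of Heavy-Traffic Scheduling in the Switch

Each earlier optimality result has at least one of the following limitations.

- (i) *Restricted scheduling.* Service is memoryless, or each class is served in arrival order, so a job's size and age play no role.
- (ii) *Special service constraints.* Any sufficiently large set of jobs can fill the system.
- (iii) *Restricted sizes.* Sizes are (iii-a) known, (iii-b) bounded away from $0$ and $\infty$, or (iii-c) identically distributed across classes after rescaling.

### A. MaxWeight and Safety Stocks

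MaxWeight [7] asymptotically minimizes workload [3] under the complete resource pooling condition of Harrison and López [8]. For linear holding costs, one stores the workload in the cheapest class and keeps small safety stocks of the others.

**Prior Result 1.** Bell and Williams [9], Ata and Kumar [10], Meyn [11].
*Model:* Parallel servers and processing networks.
*Guarantee:* Asymptotic optimality, with logarithmic regret in [11].
*Limitations:* (i).

We take logarithmic safety stocks from this literature. Holding a queue near a target with a two-sided exponential weight is an idea of Neely [12].

### B. Size-Based Scheduling on Several Servers

**Prior Result 2.** Grosof et al. [13], Scully et al. [14], Scully [15], Hong and Scully [16].
*Model:* $k$ identical servers.
*Guarantee:* SRPT and Gittins have a logarithmic additive gap.
*Limitations:* (ii).

**Prior Result 3.** Grosof et al. [17].
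*Model:* Multiserver jobs whose server needs divide the number of servers.
*Guarantee:* Heavy-traffic optimality with known or unknown sizes.
*Limitations:* (ii).

Our work decomposition (Lemma 7), recycling bound (Lemma 5), and two logarithmic sums in Section VIII-D adapt arguments from [14]–[16].

### C. Size-Based Scheduling in the Switch

**Prior Result 4.** Xie et al. [2].
*Model:* Generalized switch with complete resource pooling.
*Guarantee:* Heavy-traffic optimal mean response time.
*Limitations:* (iii-a), (iii-b), (iii-c).

This is the closest work. Its policy sorts jobs into buckets by size and balances the classes within each bucket. Sorting requires known sizes, and (iii-c) gives every bucket the same class mix. Our policy does not balance ranks separately, so it allows, for example, all large jobs to belong to one class.

## III. System Model: the Switch with Markov-Process Jobs

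### A. Configurations

There are $K$ job classes and finitely many *configurations*. A configuration is a finite list of *slots*, each with a class and a speed. No configuration has more than $m$ slots of one class.

At each moment the scheduler picks a configuration and places distinct jobs in slots of their own class. Slots may stay empty. Preemption is free and loses no work. As in [2], the set of configurations does not vary with time.

A configuration's *rate vector* lists the total speed it offers each class. The *capacity region* consists of the nonnegative vectors dominated by a convex combination of rate vectors.

### B. Jobs

We use the preemptible job model of [1]. A job's *age* is the service it has received. Its *state* $X(a)$ at age $a$ includes its class and all else that is known about it. The state is a right-continuous strong Markov process. It is absorbed when the job completes, at an age $S>0$ called the job's *size*. Different jobs have independent paths.

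We write $\mathbf E_x$ for a job started in state $x$, and $S_i$ for the size of a class-$i$ arrival. We assume $\mathbf E_x[S]<\infty$ and $\mathbf E[S_i]<\infty$. Single-job expectations without a subscript refer to a typical arrival.

**Example 1 (labels and ages).** Each job reveals a label on arrival, and its state is its label and age. The label may be the class alone (unknown sizes), the class and size (known sizes), or the class and a noisy size estimate.

### C. Arrivals and Heavy Traffic

Class-$i$ jobs arrive in an independent Poisson process of rate $\lambda_i=(1-\varepsilon)\lambda_i^*>0$. Let $\lambda=\sum_i\lambda_i$ and $\rho_i^*=\lambda_i^*\mathbf E[S_i]$. Only $\varepsilon$ varies.

We assume *complete resource pooling*: $\rho^*$ lies in the relative interior of a facet $\{\nu\cdot s=1\}$ of the capacity region, with every $\nu_i>0$. Section IX-C allows $\nu_i=0$.

Multiply class-$i$ sizes and speeds by $\nu_i$. Then $\sum_i\rho_i^*=1$, and every configuration has total speed at most $1$. Call a configuration *full* if its total speed is $1$. Pooling provides $\zeta>0$ such that

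$$
\sum_i s_i=1,\ \ \|s-\rho^*\|_\infty\le\zeta
\quad\Longrightarrow\quad
s\text{ is a convex combination of full rate vectors.}\tag{1}
$$

### D. Policies and Objective

A policy may use past arrivals, each job's path up to its current age, and independent randomness. Competing policies may time-share configurations, although Ballast-Gittins does not need to.

Class $i$ has holding cost $h_i\in(0,1]$, and we write $h$ for the holding cost of the job under discussion. The system starts empty. Let $N(t)$ be the number of jobs present and $H(t)$ their total holding cost. Define

$$
\overline H^{\pi}=\limsup_{T\to\infty}\frac1T\int_0^T\mathbf E[H(t)]\,dt,
\qquad \mathrm{OPT}=\inf_\pi\overline H^\pi .
$$

With unit costs, Little's law makes this objective $\lambda$ times mean response time.

Below, $C$ denotes a constant that depends on the switch, job model, holding costs, and $\lambda^*$, but not on $\varepsilon$ or $T$. A constant $C_\varepsilon$ may also depend on $\varepsilon$. Both may change from line to line.

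### E. Technical Foundations

In the *Gittins game* [1] with penalty $r$, we serve one job and may give up at price $rh$:

$$
\operatorname{game}(x,r)=\inf_{\tau\le S}\mathbf E_x[\tau+rh\,\mathbf 1(\tau<S)],
$$

where $\tau$ ranges over stopping times. The *Gittins rank* is

$$
\operatorname{rank}(x)=\max\{r\ge0:\operatorname{game}(x,r)=rh\}.
$$

Let $\tau_r$ be the first age at which the job is complete or has rank at least $r$, and let $w(x,r)=\mathbf E_x[\tau_r]$.

As in [1], we assume that basic optimal stopping theory applies. Precisely, we assume that these objects are measurable and that for each $r>0$:

- the time $\tau_r$ is optimal in the game from every state;
- almost surely, the set of ages with rank at least $r$ contains the limits of its decreasing sequences.

Both properties hold in Example 1 for arbitrary distributions. Let $\bar F$ be the size tail given the label, and put $\varphi(a)=\int_0^a\bar F+rh\bar F(a)$. Age $a$ has rank at least $r$ exactly when it minimizes $\varphi$ on $[a,\infty]$. The function $\varphi$ is right-continuous, which gives the second property. It is also lower semicontinuous, so it has a least minimizer on $[a,\infty]$, which gives the first.

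## IV. The Ballast-Gittins Policy

The policy splits each job's service in two. The first part, called *ballast*, lasts until the job's rank reaches a cutoff. Ballast makes up most of the load, and we keep about $L=\Theta(\log(1/\varepsilon))$ ballast jobs of each class on hand. Jobs past their cutoff wait in a *backlog* and are served one at a time. Whichever backlog job Gittins chooses, ballast fills the remaining slots.

### A. Cutoffs

Define

$$
\rho(r)=\lambda\mathbf E[\tau_r],\qquad
\delta=\min\Big\{\frac\zeta4,\ \frac{\min_i\rho_i^*}{2m+2}\Big\},
$$

and assume $\varepsilon<\delta/2$. Let $r_n=r_0(1+\varepsilon)^n$, with $r_0$ chosen so that $\rho(r_0)\le1-\delta<\rho(r_1)$. Lemma 9 shows that this is possible.

Each job independently receives a *cutoff*, either $r_0$ or $r_1$. Let $B_i$ be the service a class-$i$ arrival needs to complete or reach rank at least its cutoff, and let $\ell_i=\lambda_i\mathbf E[B_i]$. Choose the cutoff probabilities so that $\sum_i\ell_i=1-\delta$.

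### B. Lines and Backlog

An arriving job joins the end of its class's *line*. Line $i$ has length $Q_i$, and its first $\min\{m,Q_i\}$ jobs are *open*. The policy draws a job's cutoff, and looks at anything beyond its class, only when the job becomes open.

An open job leaves its line as soon as it completes or has rank at least its cutoff. This may happen immediately. If the job is incomplete, it joins the backlog.

A backlog job's *level* is the least $n\ge0$ such that its rank is below $r_n$. A nonempty backlog operates in *turns*. A turn selects a job of least level, say $n$, as the *lead*. This level-$n$ turn ends when the lead completes, the lead's rank becomes at least $r_n$, or another job joins the backlog.

### C. Choosing a Configuration

Let $\theta>0$ be a small constant, independent of $\varepsilon$ and fixed in Lemma 10. Set

$$
\alpha_i=\mathbf E[e^{\theta B_i}],\quad
\beta_i=\mathbf E[e^{-\theta B_i}],\quad
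\gamma=\frac\theta4\min_i\mathbf E[S_i],\quad
L=\max\Big\{2m,\Big\lceil\frac4\gamma\log\frac1\varepsilon\Big\rceil\Big\}.
$$

The *pressure* of line $i$ is $\psi_i=\alpha_i^{Q_i-L}-\beta_i^{Q_i-L}$, which has the sign of $Q_i-L$. The lines are *balanced* if $|Q_i-L|\le L/2$ for all $i$.

A *$c$-mode* is a full configuration with at most one slot marked as reserved, where that slot must have class $c$. Let $u_i$ be the total speed of its unreserved class-$i$ slots.

**Definition (Ballast-Gittins).** Let $c$ be the lead's class, or $c=1$ if the backlog is empty.

1. Use a $c$-mode maximizing $\psi\cdot u$.
2. Fill as many unreserved slots as possible with open jobs.
3. If there are a reserved slot and a lead, and the lines are balanced, put the lead in that slot.

Ties are broken by a fixed rule. The assignment changes only at *epochs*: arrivals, exits from a line, and ends of turns.

## V. Scope of the Policy's Optimality

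Define

$$
b(r)=\lambda\mathbf E\Big[\int_0^S w(X(a),r)\,da\Big],\qquad
H^*=\int_0^\infty\frac{b(r)}{1-\rho(r)}\,\frac{dr}{r^2}.\tag{2}
$$

This is the mean holding cost of Gittins in the *pooled* M/G/1, which serves the same jobs on one unit-speed server [1], [14]. Our proofs use only the formula.

**Theorem 1.** *There are $C,\varepsilon_0>0$ such that for all $\varepsilon<\varepsilon_0$, Ballast-Gittins (BG) satisfies*

$$
H^*\le\mathrm{OPT}\le\overline H^{\mathrm{BG}}\le H^*+C\log\frac1\varepsilon .
$$

**Theorem 2.** *The ratio $\overline H^{\mathrm{BG}}/\mathrm{OPT}$ stays bounded as $\varepsilon\to0$. If $\mathbf E[S^2]<\infty$, it tends to $1$.*

Theorem 2 covers the setting of Prior Result 4 and drops (iii-a), (iii-b), and (iii-c). The next theorem shows the limits of comparison with the pooled queue.

**Theorem 3.** *There is a two-class switch with known, bounded sizes in which, for all small $\varepsilon$,*

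$$
\mathrm{OPT}\ge H^*+\frac1{12}\log\frac1\varepsilon-3 .
$$

*For each $p\in[1,2)$, the same switch has an instance with $\mathbf E[S^p]<\infty$ and $\liminf_{\varepsilon\to0}\mathrm{OPT}/H^*>1$.*

## VI. The Gittins Game for One Job

### A. Basic Properties

Part (iii) below is the key identity of [1, Section VII-C].

**Lemma 4.** *For every state $x$ and $r>0$:*

- *(i) $w(x,r)\le rh\,\mathbf P_x(\tau_r=S)\le r$, and $\mathbf E_x[\tau_r^k]\le k!\,r^k$ for all $k\ge1$;*
- *(ii) $rh\,\mathbf P_x(\tau_r<S)\le\mathbf E_x[S]$;*
- *(iii) $\int_0^\infty w(x,r)\,r^{-2}\,dr=h$.*

*Proof.* Comparing $\tau_r$ with giving up at once and with never giving up shows

$$
\operatorname{game}(x,r)=w(x,r)+rh\,\mathbf P_x(\tau_r<S)\le\min\{rh,\mathbf E_x[S]\}.
$$

This gives (ii) and the first claim of (i). The moment bound follows by induction from $\tau_r^k=k\int_0^{\tau_r}(\tau_r-a)^{k-1}da$ and the Markov property.

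The game value is concave in $r$, with supergradient $h\mathbf P_x(\tau_r<S)$. So $\operatorname{game}(x,r)/r$ has derivative $-w(x,r)/r^2$ almost everywhere. It tends to $0$ as $r\to\infty$. It tends to $h$ as $r\to0$, because $\mathbf E_x[\tau_r]\to0$ and $S>0$. This proves (iii). ∎

By (ii), a job's rank is almost surely bounded along its path. The functions $b$ and $\rho$ are nondecreasing, and (i) and (iii) give

$$
b(r)\le r,\qquad\int_0^\infty\frac{b(r)}{r^2}\,dr=\lambda\mathbf E[hS]\le1,\qquad H^*\le\frac1\varepsilon.\tag{3}
$$

### B. Stretches

Fix $r$. The ages in $[0,S)$ at which a job has rank below $r$ split into maximal intervals, which we call *stretches*. By Section III-E, each has positive length and omits its right endpoint. A stretch containing age $0$ is *fresh* and has length $\tau_r$. All others are *recycled*. Write $\Delta_e$ for the length of stretch $e$.

The job's *$r$-work* $Z(a)$ is the distance from $a$ to the end of its stretch, or $0$ if $a$ lies in no stretch. It is nondecreasing in $r$. Given the path up to $a<S$, its mean is $w(X(a),r)$. Since $\int_0^SZ(a)\,da=\frac12\sum_e\Delta_e^2$,

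$$
b(r)=\frac\lambda2\,\mathbf E\Big[\sum_e\Delta_e^2\Big].\tag{4}
$$

**Lemma 5.** *Let $p(r)=\lambda\mathbf E[h\mathbf 1(\tau_r<S)]$. Then $\lambda\mathbf E\big[\sum_{e\text{ recycled}}\Delta_e\big]\le r\,p(r)$.*

*Proof.* Condition on the class and fix $\eta>0$. For $k\ge1$, let $A_k$ be the event that $k\eta$ lies in a stretch not containing $(k-1)\eta$. This event is determined by the path up to $k\eta$. By Lemma 4(i),

$$
\mathbf E[Z(k\eta)\mathbf 1_{A_k}]\le rh\,\mathbf P(A_k\text{ occurs and that stretch ends at }S).
$$

The events on the right are disjoint and imply $\tau_r<S$. Sum over $k$, let $\eta\to0$, and apply Fatou's lemma. ∎

## VII. Proving the Lower Bound

This section applies to every policy. The only property of the switch it uses is that total speed is at most $1$.

### A. Relating $r$-Work to Holding Cost

Let $W(r,t)$ be the total $r$-work at time $t$. Conditioning on the jobs' states and applying Lemma 4 gives

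$$
\mathbf E[H(t)]=\int_0^\infty\frac{\mathbf E[W(r,t)]}{r^2}\,dr,\qquad
\mathbf E[W(r,t)]\le r\,\mathbf E[N(t)].\tag{5}
$$

We work over a finite horizon, so we need to control terminal terms.

**Lemma 6.** *We have $\mathbf E[N(T)]^2\le2\lambda\int_0^T\mathbf E[N(t)]\,dt$. If $\overline H^\pi<\infty$ and $\xi\ge0$ is an integrable function of a job's path, then the expected sum of $\xi$ over the jobs present at time $T$ is $o(T)$.*

*Proof.* For the first claim, integrate $\mathbf E[N(t)]\ge\mathbf E[N(T)]-\lambda(T-t)$ over the last $\mathbf E[N(T)]/\lambda\le T$ time units. If $\overline H^\pi<\infty$, this gives $\mathbf E[N(T)]=O(\sqrt T)$. For every $y$, the expected sum is at most $y\mathbf E[N(T)]+\lambda T\,\mathbf E[\xi\mathbf 1(\xi>y)]$, which proves the second claim. ∎

### B. Dynamics of $r$-Work

Fix $r$ and drop it from the notation. Let $I(t)\in[0,1]$ be $1$ minus the total speed given to jobs of rank below $r$. The *release time* $t_e$ of a stretch is the infimum of the times at which its job is present with age in the stretch.

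Except at the countably many release times, $W(t)$ equals

$$
V(t)=\sum_{t_e\le t}\Delta_e-\int_0^t(1-I(s))\,ds .
$$

Moreover, $0\le V(T-)\le W(T)$ for every $T$. Let $W_e$ be the value of $V$ just before $\Delta_e$ is added. Simultaneous releases are added one at a time, with a fresh stretch first. For continuously differentiable $f$ with $f(0)=0$, the chain rule gives

$$
f(V(T-))=\sum_{t_e<T}\big[f(W_e+\Delta_e)-f(W_e)\big]-\int_0^T(1-I)f'(W)\,dt.\tag{6}
$$

Fresh stretches are released at Poisson arrival times. So for measurable $\phi\ge0$ with $\phi(\cdot,0)=0$,

$$
\mathbf E\Big[\sum_{e\text{ fresh},\,t_e<T}\phi(W_e,\Delta_e)\Big]=\lambda\int_0^T\mathbf E[\phi(W(t),\tau_r)]\,dt,\tag{7}
$$

where $\tau_r$ is independent of $W(t)$. From now on, integrals without limits are over $t\in[0,T]$, and $\sum_{\mathrm{rcy}}$ runs over recycled stretches with $t_e<T$.

**Lemma 7.** *Under every policy,*

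$$
\int\mathbf E[I]+\mathbf E\sum_{\mathrm{rcy}}\Delta_e\le(1-\rho(r))T+\mathbf E[W(T)],\tag{8}
$$

$$
(1-\rho(r))\int\mathbf E[W]\le b(r)T+\int\mathbf E[IW]+\mathbf E\sum_{\mathrm{rcy}}W_e\Delta_e.\tag{9}
$$

*Proof.* For (8), take $f(y)=y$ in (6) and apply (7). For (9), take $f(y)=y^2/2$. The left side of (6) is nonnegative. The fresh terms $W_e\Delta_e$ have total mean $\rho(r)\int\mathbf E[W]$, which is finite by (5). The terms $\Delta_e^2/2$ have total mean at most $b(r)T$ by (4). ∎

### C. No Policy Beats the Pooled Queue

**Lemma 8.** *If $\overline H^\pi<\infty$, then for every $r>0$,*

$$
\liminf_{T\to\infty}\frac1T\int\mathbf E[W]\ge\frac{b(r)}{1-\rho(r)}.
$$

*Proof.* Fix $M>0$ and take $f'(y)=\min\{y,2M\}$. Put $q(\Delta)=\frac12\min\{\Delta,M\}^2$. The increment $f(y+\Delta)-f(y)$ is at least each of

$$
q(\Delta)\qquad\text{and}\qquad\Delta f'(y)+q(\Delta)\mathbf 1(y\le M).
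$$

In (6), use the first bound for recycled stretches and the second for fresh ones.

Let $b_M=\lambda\mathbf E[\sum_eq(\Delta_e)]$, with the sum taken over one job. A completed job has released all its stretches. So Lemma 6 gives $\mathbf E\sum_{t_e<T}q(\Delta_e)=b_MT-o(T)$. It also gives $\mathbf E[f(V(T-))]\le2Mr\,\mathbf E[N(T)]=o(T)$. Using (7) and $\mathbf E[q(\tau_r)]\le r^2$, we obtain

$$
(1-\rho(r))\int\mathbf E[f'(W)]+\lambda r^2\int\mathbf P(W>M)\ge b_MT-o(T).
$$

The left side is at most $(1-\rho(r)+\lambda r^2/M)\int\mathbf E[W]$. Divide by $T$, let $T\to\infty$, and then let $M\to\infty$. ∎

Lemma 8, equation (5), and Fatou's lemma give $\mathrm{OPT}\ge H^*$.

## VIII. Proving the Upper Bound

We analyze Ballast-Gittins in four steps.

- The modes can steer the lines in any direction, whatever the lead's class (Section VIII-A).
- The lines are therefore rarely unbalanced (Section VIII-B).
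- While they are balanced, capacity is diverted from $r$-work only if the backlog has none (Section VIII-C).
- Summing over ranks costs only a logarithm (Section VIII-D).

The policy is well defined because a bounded time interval almost surely contains finitely many epochs. Indeed, it contains finitely many arrivals, line exits, and completions. Every other turn ends with the lead at a higher level than it started at, and each job's rank is bounded.

Let $\mathcal F_t$ be the information the policy has examined by time $t$. Given $\mathcal F_t$, the jobs' future paths are independent, and each unopened job is distributed as a new arrival of its class.

### A. Steering the Lines

**Lemma 9.** *A suitable $r_0$ exists, and $1/C\le r_0<r_1\le C$. Also, $\rho_i^*-\delta\le\ell_i\le\rho_i^*$. With $\kappa=\delta/K$, for every class $c$ and every $\psi\in\mathbb R^K$, some $c$-mode satisfies*

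$$
\psi\cdot u\ge\psi\cdot\ell+\kappa\|\psi\|_1 .
$$

*Proof.* By Lemma 4, $\rho(r)\le\lambda r$. The function $\rho(r)/(1-\varepsilon)$ does not depend on $\varepsilon$ and increases to $1$. Once it exceeds $1-\delta/2$, we have $\rho(r)>1-\delta$. So some integer power of $1+\varepsilon$ serves as $r_0$, and the bounds on $r_0$ and $r_1$ follow. The bounds on $\ell_i$ hold because the differences $\rho_i^*-\ell_i$ are nonnegative and sum to $\delta$.

Put $\bar u_i=\ell_i+\kappa\operatorname{sign}(\psi_i)$ and $v=1-\sum_i\bar u_i\in[0,2\delta]$. Let $s$ be $\bar u$ with $v$ added to coordinate $c$. Then

$$
\sum_is_i=1,\qquad\|s-\rho^*\|_\infty\le4\delta\le\zeta,\qquad s_c\ge\rho_c^*-2\delta\ge2m\delta .
$$

By (1), some random full configuration has mean rate vector $s$. Its fastest class-$c$ slot has mean speed at least $s_c/m\ge v$. Reserving that slot with a suitable probability gives a random $c$-mode with $\mathbf E[u]=\bar u$. Some realization has $\psi\cdot u\ge\psi\cdot\bar u$, as required. ∎

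### B. The Lines Stay Balanced

Let $\Phi=\sum_i(\alpha_i^{Q_i-L}+\beta_i^{Q_i-L})$. We bound both $\Phi$ and $\Phi N$, because imbalance could be correlated with a large backlog.

**Lemma 10.** *If $\theta$ is a sufficiently small constant, then $\Phi\ge\sum_ie^{\gamma|Q_i-L|}$ and*

$$
\int\mathbf E[\Phi]\le CT+C_\varepsilon,\qquad
\int\mathbf E[\Phi N]\le C\int\mathbf E[N]+CT+C_\varepsilon .
$$

*Proof.* All $O(\cdot)$ terms in this proof are uniform in $\varepsilon$ and the state. Take $\theta$ small enough that $\theta r_1\le1/2$ for all $\varepsilon$. By Lemma 4(i), for $r\in\{r_0,r_1\}$,

$$
\mathbf E_x[e^{\pm\theta\tau_r}]=1\pm\theta w(x,r)+O(\theta^2),\qquad\mathbf E_x[e^{\theta\tau_r}]\le2.\tag{10}
$$

Lemma 9 gives $\mathbf E[B_i]\ge\mathbf E[S_i]/2$. So for small $\theta$ we have $\alpha_i\ge e^\gamma$ and $\beta_i\le e^{-\gamma}$, which proves the first claim.

Let $F_i$ be the total service that the jobs in line $i$ still need before leaving it. The policy need not know $F_i$. It jumps by an independent copy of $B_i$ at each class-$i$ arrival. Otherwise it falls at rate $\tilde u_i$, the speed actually given to line $i$. Define

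$$
\Psi_i^+=\alpha_i^{-L}e^{\theta F_i},\qquad\Psi_i^-=\beta_i^{-L}e^{-\theta F_i},\qquad\Psi=\sum_i(\Psi_i^++\Psi_i^-).
$$

By (10), $\Psi$ and $\Psi N$ have integrable suprema on bounded time intervals. The drift of $\Psi$ is

$$
\begin{aligned}
D&=\sum_i\Big[\Psi_i^+\big(\lambda_i(\alpha_i-1)-\theta\tilde u_i\big)+\Psi_i^-\big(\lambda_i(\beta_i-1)+\theta\tilde u_i\big)\Big]\\
&=\theta\sum_i(\ell_i-\tilde u_i)(\Psi_i^+-\Psi_i^-)+O(\theta^2)\Psi .
\end{aligned}
$$

In $\mathbf E[e^{\pm\theta F_i}\mid\mathcal F_t]$, each unopened job contributes a factor of exactly $\alpha_i$ or $\beta_i$. Each of the at most $m$ open jobs contributes a factor $1+O(\theta)$. Hence

$$
\mathbf E[\Psi_i^+\mid\mathcal F_t]=(1+O(\theta))\,\alpha_i^{Q_i-L},\qquad
\mathbf E[\Psi_i^-\mid\mathcal F_t]=(1+O(\theta))\,\beta_i^{Q_i-L}.
$$

It follows that $\mathbf E[D\mid\mathcal F_t]=\theta\,\psi\cdot(\ell-\tilde u)+O(\theta^2)\Phi$.

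We have $\tilde u_i=u_i$ unless $Q_i<m$. In that case $\tilde u_i\le u_i$ and $\psi_i<0$. So Lemma 9 gives

$$
\psi\cdot\tilde u\ge\psi\cdot u\ge\psi\cdot\ell+\kappa\|\psi\|_1 .
$$

One of the two terms in each $\psi_i$ is at most $1$, so $\|\psi\|_1\ge\Phi-2K$. For small $\theta$, therefore,

$$
\mathbf E[D\mid\mathcal F_t]\le-\tfrac12\theta\kappa\,\Phi+2K\theta\kappa.\tag{11}
$$

Substituting (11) into $0\le\mathbf E[\Psi(T)]=\Psi(0)+\int\mathbf E[D]$ gives the bound on $\int\mathbf E[\Phi]$.

Finally, completions can only decrease $\Psi N$. An arrival raises $N$ by one and, by (10), at most doubles $\Psi$ in conditional mean. Thus

$$
0\le\mathbf E[\Psi(T)N(T)]\le\int\mathbf E[ND+2\lambda\Psi].
$$

Since $N(t)$ is $\mathcal F_t$-measurable and $\mathbf E[\Psi]\le C\,\mathbf E[\Phi]$, (11) gives the bound on $\int\mathbf E[\Phi N]$. ∎

Let $\chi(t)$ be the indicator that the lines are unbalanced. Lemma 10 and the choice of $L$ give

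$$
\chi\le\varepsilon^2\Phi,\qquad\sum_iQ_i\le KL+\Phi/\gamma.\tag{12}
$$

### C. When Capacity Is Diverted

**Lemma 11.** *During a level-$n$ turn, the lead has rank below $r_n$. Every other backlog job has rank at least $r_{\max\{n-1,0\}}$.*

*Proof.* The first claim is part of the definition of a turn. For $n\ge1$, the second holds because the lead had least level, and no other backlog job enters or is served during the turn.

For $n=0$, use induction over turns. Jobs enter the backlog with rank at least $r_0$. So when a turn starts, only the previous lead can have rank below $r_0$, and if it does, it is selected again. ∎

For $n\ge1$, write $W_n$ and $I_n$ for $W$ and $I$ at $r=r_n$. Let

$$
U=2KL\max_i\mathbf E[S_i],\qquad Y_n(t)=\sum_{j\text{ open}}w(x_j(t),r_n),
$$

where $x_j(t)$ is job $j$'s state. When the lines are balanced, $U$ bounds the conditional mean of the unopened jobs' total size.

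**Lemma 12.** *For $n\ge1$ and $r=r_n$,*

$$
\mathbf E[I_nW_n]\le\mathbf E[I_n(U+Y_n)]+\mathbf E[\chi W_n],\tag{13}
$$

$$
\mathbf E\sum_{\mathrm{rcy}}W_e\Delta_e\le(U+Kmr_n)\,\mathbf E\sum_{\mathrm{rcy}}\Delta_e.\tag{14}
$$

*Proof.* Suppose the lines are balanced and $I_n>0$. Every $Q_i$ is at least $m$, so every unreserved slot holds an open job. Those jobs have rank below $r_1\le r_n$, and the configuration is full. Hence either the backlog is empty or the lead has rank at least $r_n$. In the latter case the turn's level exceeds $n$. By Lemma 11, in both cases all $r_n$-work is in the lines. Its mean given $\mathcal F_t$ is at most $U+Y_n$, which proves (13).

For (14), call the interval between two consecutive epochs a *period*. Charge a recycled stretch $e$ to the period at whose start the job's age precedes $e$ and at whose end it does not. Order simultaneous recycled releases by period. Almost surely, no release at the end of its period coincides with an arrival.

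The job owning $e$ is served during that period and has rank at least $r_n$ at some time before the period ends. It therefore cannot be open. So it is the lead, the lines are balanced, and the turn's level exceeds $n$. By Lemma 11, $W_e$ is the $r_n$-work at time $t_e$ of the jobs that occupy the lines during the period.

Now fix a period with balanced lines in which the lead is served. Condition on the policy's information at its start, the lead's entire path, and the next arrival time. Speeds are constant within a period. So each future stretch of the lead has a known length and a known time $s$ at which it would be released.

Whether that stretch is charged to this period depends only on the open jobs' paths up to their ages at time $s$. Given that it is, the Markov property and Lemma 4(i) bound each open job's mean $r_n$-work at time $s$ by $r_n$. The unopened jobs are independent of this event and contribute at most $U$. Summing over stretches and periods gives (14). ∎

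### D. Summing over Ranks

*Proof of Theorem 1.* It remains to prove the upper bound. Put

$$
J(T)=\int\mathbf E[H],\qquad\sigma_n=1-\rho(r_n)\ge\varepsilon,\qquad\omega_n=\frac1{r_{n-1}}-\frac1{r_n}.
$$

Since $\omega_n=(1+\varepsilon)\omega_{n+1}$, every nondecreasing $\phi\ge0$ satisfies

$$
\int_{r_0}^\infty\frac{\phi(r)}{r^2}\,dr\le\sum_{n\ge1}\omega_n\phi(r_n)\le(1+\varepsilon)\int_0^\infty\frac{\phi(r)}{r^2}\,dr.\tag{15}
$$

Combining this with Lemma 4(iii) gives

$$
\sum_n\omega_n\mathbf E[W_n(t)\mid\mathcal F_t]\le2N(t),\qquad\sum_n\omega_nY_n(t)\le2Km.\tag{16}
$$

For $r\le r_0$, Lemma 11 shows that only the lead and the jobs in the lines have $r$-work. Each of them contributes at most $1$ to the integral in (5). By (12), (15), and Lemma 10,

$$
J(T)\le CLT+C_\varepsilon+\sum_{n\ge1}\omega_n\int\mathbf E[W_n].\tag{17}
$$

Substitute Lemma 12 into (9). Apply (8) to the terms multiplied by $U$, and Lemma 5 to the term multiplied by $Kmr_n$. This gives

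$$
\begin{aligned}
\int\mathbf E[W_n]\le{}&\frac{b(r_n)}{\sigma_n}T
+U\Big(T+\frac{\mathbf E[W_n(T)]}{\sigma_n}\Big)
+\frac1{\sigma_n}\int\mathbf E[I_nY_n]\\
&+Km\frac{r_n^2\,p(r_n)}{\sigma_n}T
+\frac1{\sigma_n}\int\mathbf E[\chi W_n].
\end{aligned}
$$

We multiply by $\omega_n$ and sum each of the five terms over $n\ge1$.

*Pooled term.* By (15), the sum is at most $(1+\varepsilon)H^*T$.

*Unopened jobs.* We have $\sum_n\omega_n=1/r_0\le C$. By (16), the sum is at most $CLT+C_\varepsilon\mathbf E[N(T)]$.

*Open jobs while capacity is diverted.* Group the indices into blocks $\{n:2^{-k-1}<\sigma_n\le2^{-k}\}$. At most $1+\log_2(1/\varepsilon)$ blocks are nonempty. If $n'$ is the least index in a block, then $I_n\le I_{n'}$ and $\sigma_n\ge\sigma_{n'}/2$ throughout that block. By (16), (8), and (5), the block contributes at most

$$
\frac{4Km}{\sigma_{n'}}\int\mathbf E[I_{n'}]\le4KmT+C_\varepsilon\mathbf E[N(T)].
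$$

*Open jobs at recyclings.* Define

$$
g(r)=\lambda\mathbf E[\operatorname{game}(X(0),r)]=\rho(r)+rp(r)\le1-\varepsilon,\qquad d_n=(r_n-r_{n-1})\,p(r_n).
$$

Using $\tau_{r_n}$ in the game with penalty $r_{n-1}$ shows that $g(r_{n-1})\le g(r_n)-d_n$. Also $\sigma_n\ge1-g(r_n)+d_n$. Hence

$$
\frac{d_n}{\sigma_n}\le\frac{d_n}{1-g(r_n)+d_n}\le\log\frac{1-g(r_n)+d_n}{1-g(r_n)}\le\log\frac{1-g(r_{n-1})}{1-g(r_n)}.
$$

The right side telescopes to at most $\log(1/\varepsilon)$. Since $\omega_nr_n^2p(r_n)=(1+\varepsilon)d_n$, the sum is at most $2KmT\log(1/\varepsilon)$.

*Imbalance.* By (16), (12), and Lemma 10, the sum is at most

$$
\frac2\varepsilon\int\mathbf E[\chi N]\le2\varepsilon\int\mathbf E[\Phi N]\le C\varepsilon J(T)+CT+C_\varepsilon .
$$

Inserting these five bounds into (17) yields

$$
(1-C\varepsilon)J(T)\le\Big((1+\varepsilon)H^*+C\log\frac1\varepsilon\Big)T+C_\varepsilon\big(1+\mathbf E[N(T)]\big).
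$$

Take $\varepsilon$ small enough that $C\varepsilon\le1/2$. Since $\mathbf E[N(T)]\le\lambda T$, we get $J(T)=O(T)$. Lemma 6 then gives $\mathbf E[N(T)]=o(T)$. Divide by $T$, let $T\to\infty$, and use $\varepsilon H^*\le1$ from (3). ∎

## IX. Heavy Traffic and Sharpness

### A. Heavy-Traffic Optimality

With known sizes and unit costs, a job's rank is its remaining size. Each job then has one stretch, of length $\min\{S,r\}$, so

$$
b(r)=\frac\lambda2\mathbf E[\min\{S,r\}^2],\qquad1-\rho(r)=\varepsilon+\lambda\mathbf E[S\mathbf 1(S\ge r)].\tag{18}
$$

*Proof of Theorem 2.* Let $H_0^*$ be the value of (2) under (18). A scheduler that knows sizes can imitate any policy for the original job model, by sampling each job's path given its class and size. The lower bound of Theorem 1 therefore gives $\mathrm{OPT}\ge(\min_ih_i)H_0^*$.

With $b$ as in (18), let $G(r)=\int_r^\infty b(y)y^{-2}dy$. Then $G(0)=1-\varepsilon$. Since $\int_S^\infty S^2y^{-2}dy=S$, we also have $2G(r)\ge\lambda\mathbf E[S\mathbf 1(S\ge r)]$. Thus

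$$
H_0^*\ge\int_0^\infty\frac{-G'(r)}{\varepsilon+2G(r)}\,dr\ge\frac12\log\frac1\varepsilon .
$$

Together with Theorem 1, this bounds the ratio.

Now suppose $\mathbf E[S^2]<\infty$ and fix $\eta>0$. There is $R\ge1$, independent of $\varepsilon$, such that $\lambda\mathbf E[S\mathbf 1(S\ge r)]\le\eta/r$ for all $r\ge R$. So

$$
H_0^*\ge\int_R^\infty\frac{b(1)\,dr}{r(\varepsilon r+\eta)}=\frac{b(1)}\eta\log\Big(1+\frac\eta{\varepsilon R}\Big).
$$

Here $b(1)$ is bounded away from $0$, and $\eta$ is arbitrary. Hence $\mathrm{OPT}/\log(1/\varepsilon)\to\infty$, and Theorem 1 shows that the ratio tends to $1$. ∎

### B. The Logarithm Is Necessary

*Proof of Theorem 3.* Take three servers of speed $1/3$. One serves only class 1, one serves only class 2, and one serves either. Let $\rho^*=(1/2,1/2)$, which satisfies complete resource pooling. Sizes are known and holding costs are $1$. Let $S_1=1$, and let $S_2\ge2$ have any finite-mean distribution. Taking $S_2=2$ gives a bounded instance.

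Consider a policy of finite cost. By Lemma 6, the expected work remaining at time $T$ is $o(T)$. So the expected capacity left unused in $[0,T]$ is $\varepsilon T+o(T)$.

Let $W^{(1)}(t)$ be the remaining class-1 work. Put $n=\lfloor\frac13\log(1/\varepsilon)\rfloor$ and $d=3n+3$. Suppose $W^{(1)}(t)\le n$. With conditional probability at least $e^{-d/2}$, no class-1 job arrives in $(t,t+d]$. The total service in that window is then at most $n+2d/3=d-1$, so at least one unit of capacity goes unused. Integrating over $t$ gives

$$
e^{-d/2}\int\mathbf P(W^{(1)}\le n)\le d\varepsilon T+o(T).
$$

For small $\varepsilon$ we have $de^{d/2}\varepsilon\le1/2$, and hence $\liminf_TT^{-1}\int\mathbf E[W^{(1)}]\ge n/2$.

For $r\in(1,2)$, we have $W(r,t)\ge W^{(1)}(t)$, while $b(r)/(1-\rho(r))\le4$. Use these bounds on $(1,2)$ and Lemma 8 for all other $r$. By (5) and Fatou's lemma,

$$
\overline H^\pi\ge H^*+\frac12\Big(\frac n2-4\Big)\ge H^*+\frac1{12}\log\frac1\varepsilon-3 .
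$$

For the second claim, choose $q\in(p,2)$ and let $\mathbf P(S_2>s)=(2/s)^q$ for $s\ge2$. By (18), for $r\ge2$ we have $b(r)\le Cr^{2-q}$ and $1-\rho(r)\ge\varepsilon+r^{1-q}/C$. By (3), ranks below $2$ contribute at most $2$ to $H^*$. So $H^*=O(\log(1/\varepsilon))$, and the gap above is at least a constant fraction of $H^*$. ∎

### C. Classes outside the Bottleneck

**Corollary 13.** *Suppose $\rho^*$ lies in the relative interior of a facet with some $\nu_i=0$, and time-sharing is allowed. Compute $H^*$ from the classes with $\nu_i>0$. Then some policy satisfies the bounds of Theorems 1 and 2.*

*Proof.* The lower bounds apply to the classes with $\nu_i>0$, since their total rescaled speed is at most $1$.

Near $\rho^*$, the capacity region coincides with the half-space $\nu\cdot s\le1$. Give each class with $\nu_i=0$ a fixed rate $c_i$ slightly above $\rho_i^*$. The rates still available to the other classes form a polytope that satisfies complete resource pooling.

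By time-sharing and rotating jobs through slots, any vector $s$ in the capacity region provides $m$ class-$i$ slots of speed $s_i/m$ for each $i$. So the vertices of that polytope define a switch, on which we run Ballast-Gittins.

A class with $\nu_i=0$ and $n$ jobs present serves each at speed $c_i/\max\{n,m\}$. In such a processor-sharing queue, the stationary number of jobs depends on the size distribution only through its mean [18]. It is therefore that of an M/M/$m$ queue with load at most $\rho_i^*/c_i<1$. These classes add only a constant to the cost. ∎

## X. Conclusion

Under complete resource pooling, the generalized switch can match the pooled Gittins queue up to an additive logarithm, and in general no policy can come closer. This gives heavy-traffic optimal scheduling for all finite-variance size distributions, with known, unknown, or partially known sizes. With time-sharing, it covers almost every load direction of every switch.

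Several questions remain. With infinite variance we prove only a constant ratio, and Theorem 3 shows that exact asymptotics would need a stronger lower bound than $H^*$. Load directions where several facets meet are not covered, nor are randomly varying configuration sets. Finally, our policy uses the arrival rates and the job model, and we have not tried to optimize its constants at moderate load.

## References

[1] Z. Scully and M. Harchol-Balter, "The Gittins policy in the M/G/1 queue," *WiOpt*, 2021. Extended version: arXiv:2111.10703.

[2] R. Xie, Z. Scully, R. Righter, and I. Grosof, "Optimal scheduling in generalized switch in heavy traffic," arXiv:2609.17735, 2026.

[3] A. L. Stolyar, "MaxWeight scheduling in a generalized switch: State space collapse and workload minimization in heavy traffic," *Ann. Appl. Probab.*, 2004.

[4] L. Schrage, "A proof of the optimality of the shortest remaining processing time discipline," *Oper. Res.*, 1968.

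[5] J. C. Gittins, *Multi-Armed Bandit Allocation Indices*. Wiley, 1989.

[6] M. Harchol-Balter, "The multiserver job queueing model," *Queueing Syst.*, 2022.

[7] L. Tassiulas and A. Ephremides, "Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks," *IEEE Trans. Autom. Control*, 1992.

[8] J. M. Harrison and M. J. López, "Heavy traffic resource pooling in parallel-server systems," *Queueing Syst.*, 1999.

[9] S. L. Bell and R. J. Williams, "Dynamic scheduling of a system with two parallel servers in heavy traffic with resource pooling: Asymptotic optimality of a threshold policy," *Ann. Appl. Probab.*, 2001.

[10] B. Ata and S. Kumar, "Heavy traffic analysis of open processing networks with complete resource pooling: Asymptotic optimality of discrete review policies," *Ann. Appl. Probab.*, 2005.

[11] S. Meyn, "Stability and asymptotic optimality of generalized MaxWeight policies," *SIAM J. Control Optim.*, 2009.

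[12] M. J. Neely, "Super-fast delay tradeoffs for utility optimal fair scheduling in wireless networks," *IEEE J. Sel. Areas Commun.*, 2006.

[13] I. Grosof, Z. Scully, and M. Harchol-Balter, "SRPT for multiserver systems," *Perform. Eval.*, 2018.

[14] Z. Scully, I. Grosof, and M. Harchol-Balter, "The Gittins policy is nearly optimal in the M/G/k under extremely general conditions," *Proc. ACM Meas. Anal. Comput. Syst.*, 2020.

[15] Z. Scully, *A New Toolbox for Scheduling Theory*. PhD thesis, Carnegie Mellon University, 2022.

[16] Y. Hong and Z. Scully, "Performance of the Gittins policy in the G/G/1 and G/G/k, with and without setup times," *Perform. Eval.*, 2024. arXiv:2304.13231.

[17] I. Grosof, Z. Scully, M. Harchol-Balter, and A. Scheller-Wolf, "Optimal scheduling in the multiserver-job model under heavy traffic," *Proc. ACM Meas. Anal. Comput. Syst.*, 2022.

[18] J. W. Cohen, "The multiple phase service network with generalized processor sharing," *Acta Informatica*, 1979.
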